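\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hyp}{\mathbf{H}^5}
\newcommand{\FS}{\mathcal{FS}}

\begin{document}

\title[Infinite quotients of $\Aut(F_3)$]
{Infinite quotients of $\Aut(F_3)$ in which $\Aut(F_2)$ is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 20F28, 20F65, 20F55}

\begin{abstract}
Bridson and Vogtmann asked whether a homomorphism from $\Aut(F_n)$ must have
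finite image if its restriction to $\Aut(F_{n-1})$ does. We give a
counterexample for $n=3$ with values in $\GL(N,\ZZ)$. It comes from a
homomorphism of a finite index subgroup of $\Out(F_3)$ onto a non-abelian free
group which is trivial on the stabilizer of every free splitting. The
construction uses an action on hyperbolic space of dimension five.
\end{abstract}

\maketitle

\section{Introduction}

A free basis $a_1,\dots,a_n$ of the free group $F_n$ determines a
\emph{standard copy} of $\Aut(F_{n-1})$ in $\Aut(F_n)$. It consists of the
automorphisms which preserve $\langle a_1,\dots,a_{n-1}\rangle$ and fix $a_n$,
and it maps injectively to the outer automorphism group $\Out(F_n)$. Its linear
counterpart is the block subgroup $\GL(n-1,\ZZ)$ of $\GL(n,\ZZ)$. For $n\geq 3$,
a quotient of $\GL(n,\ZZ)$ in which this subgroup has finite image is finite.
Indeed, the normal closure of any non-trivial power of an elementary matrix has
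finite index \cite{Me65}.

In $\Aut(F_n)$ the elementary matrices are replaced by the Nielsen
transvections, and it is not enough to kill a power of one of these. Bridson and
Vogtmann \cite{BV03} used free Burnside groups to show that the quotient by a
large power is infinite. Malestein and Putman \cite{MP19} showed that for
infinitely many exponents it contains elements of infinite order. These results
leave open what happens if all of $\Aut(F_{n-1})$ is made finite. This was asked
in 2005, as Question 12 in the arXiv version of \cite{BV06}.

\begin{question}[Bridson--Vogtmann]
Let $\psi:\Aut(F_n)\to G$ be a homomorphism such that $\psi(\Aut(F_{n-1}))$ is
finite. Does $\psi$ have finite image?
\end{question}

As $\Aut(F_1)$ is finite, the question is of interest for $n\geq 3$. We show
that in general the answer is no.

\begin{theorem}\label{main}
For some $N\geq 1$ there is a homomorphism $\psi:\Aut(F_3)\to \GL(N,\ZZ)$ with
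infinite image such that $\psi(\Aut(F_2))$ is finite. It factors through
$\Out(F_3)$, and its image is virtually abelian.
\end{theorem}

We do not decide the question for $n\geq 4$. This is the range in which Bridson
and Vogtmann proposed to use a positive answer, with the aim of proving property
FA for the finite index subgroups of $\Aut(F_n)$. That aim has since been
reached by other means: $\Aut(F_n)$ has property (T) for $n\geq 4$
\cite{KNO19,KKN21,Ni20}. In particular, three is the only rank $n\geq 3$ in
which there is a counterexample with amenable image.

Theorem \ref{main} follows from a stronger statement. A \emph{free splitting} of
$F_n$ is a non-trivial minimal action on a simplicial tree with trivial edge
stabilizers, taken up to equivariant homeomorphism. The free splittings with
$k+1$ orbits of edges are the $k$-simplices of the \emph{free splitting complex}
$\FS_n$. This complex is isomorphic to the complex of spheres in a connected sum
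of $n$ copies of $S^1\times S^2$ \cite{AS11}. It is contractible \cite{Ha95},
and $\Out(F_n)$ acts on it with finitely many orbits of simplices.

\begin{theorem}\label{free}
There are a normal subgroup $\Gamma$ of finite index in $\Out(F_3)$ and a
homomorphism $\theta$ of $\Gamma$ onto a free group of rank two such that
$\theta(\gamma)=1$ for every $\gamma\in\Gamma$ which fixes a free splitting.
\end{theorem}

A group is called \emph{large} if a subgroup of finite index maps onto a
non-abelian free group.

\begin{maincor}\label{cor}
\begin{enumerate}
\item There is a subgroup $H$ of finite index in $\Aut(F_2)$ such that the
quotient of $\Out(F_3)$ by the normal closure of $H$ is large. Every countable
group embeds into a quotient of $\Out(F_3)$ in which $H$ has trivial image.
\item There is a subgroup $\Gamma$ of finite index in $\Out(F_3)$ such that the
fundamental group of the compact space $\FS_3/\Gamma$ maps onto a non-abelian
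free group.
\end{enumerate}
\end{maincor}

McCool \cite{Mc89} found a finite index subgroup of $\Aut(F_3)$ which maps onto
$\ZZ$. The closest predecessor of Theorem \ref{free} is the following extension
of his result by Grunewald and Lubotzky.

\begin{theorem}[Corollary 1.3 of \cite{GL09}]\label{gl}
The group $\Aut(F_3)$ is large.
\end{theorem}

The free quotients in Theorem \ref{gl} come from the action on the homology of a
double cover of a rose. Bridson \cite[Proposition 6.1]{Br11} obtained in the same
way free quotients of finite index subgroups of $\Out(F_3)$ which are generated
by powers of transvections. These quotients do not answer the question, because
in the underlying representation a copy of $\Aut(F_2)$ already maps onto
$\GL(2,\ZZ)$; see Example \ref{double}.

We use another member of the family of representations constructed in
\cite{GL09}, the one for the quaternion group of order eight. For $F_2$, this
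group occurs in \cite{MP19} as an example for which powers of primitive elements
do not span the homology of a finite cover. For $F_3$, two of its features
matter. It embeds into the multiplicative group of the quaternions, and so we
obtain an action of a finite index subgroup of $\Out(F_3)$ on the quaternionic
projective line, the boundary of real hyperbolic space $\Hyp$. It is also not
cyclic, and so no free factor of rank two maps trivially to it. This forces the
stabilizer of such a factor to fix a point of $\partial\Hyp$. In any free
quotient of the resulting lattice these stabilizers become cyclic, and they can
then be removed with an argument of Olshanskii and Osin \cite{OO08}.

In Section \ref{sec:cocycles} we construct the action on $\Hyp$ and show that
stabilizers of free factors of rank two have virtually abelian image.

In Section \ref{sec:lattice} we prove that the full image is commensurable with
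an explicit reflection group of finite covolume. The general arithmeticity
theorem of \cite{GL09} assumes $n\geq 4$, so we give a direct argument.

Section \ref{sec:free} contains the proofs of Theorems \ref{main} and \ref{free}
and of Corollary \ref{cor}.

Section \ref{sec:bounded} treats arbitrary rank $n\geq 3$. We show that a
homomorphism from $\Out(F_n)$ which has finite image on $\Aut(F_{n-1})$ has
finite image on every subgroup with bounded orbits in $\FS_n$. We also relate
the remaining cases of the question to a problem of Burnside type.

\section{Cocycles with values in the quaternions}\label{sec:cocycles}

In this section we let a finite index subgroup of $\Out(F_3)$ act on $\Hyp$.
Denote by $\HH$ the real quaternions, and let
\[Q=\{\pm1,\pm i,\pm j,\pm k\}\subset\HH\]
be the quaternion group. All vector spaces over $\HH$ are right vector spaces,
and matrices act on columns from the left.

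Let $\chi:A\to Q$ be a homomorphism of a group $A$. A \emph{cocycle} for $\chi$
is a map $f:A\to\HH$ with
\[f(gh)=f(g)+\chi(g)f(h).\]
Note that $f(g^{-1})=-\chi(g)^{-1}f(g)$. The cocycles form a vector space over
$\HH$. Its quotient by the subspace of \emph{coboundaries}
$g\mapsto(\chi(g)-1)q$ $(q\in\HH)$ is denoted by $H^1(A,\chi)$. A cocycle $f$
defines an affine action $g\cdot q=\chi(g)q+f(g)$ of $A$ on $\HH$, and $f$ is a
coboundary if and only if this action has a fixed point.

If $A$ is free of rank $r$, then the values of a cocycle on a free basis
determine it and can be prescribed arbitrarily. The space of coboundaries has
dimension one unless $\chi$ is trivial. Thus
\begin{equation}\label{dim}
\dim_{\HH}H^1(A,\chi)=r-1\qquad\text{if $\chi$ is non-trivial.}
\end{equation}

Fix a free basis $a,b,c$ of $F_3$, and let $X$ be the finite set of surjective
homomorphisms $\chi:F_3\to Q$ with $\chi(a)=i$. Let $\chi\in X$. Since $i-1$ is
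invertible, each class in $H^1(F_3,\chi)$ contains exactly one cocycle $f$ with
$f(a)=0$. We call this cocycle \emph{normalized}, and we use the column with
entries $f(b),f(c)$ to identify
\begin{equation}\label{coord}
H^1(F_3,\chi)=\HH^2.
\end{equation}

Define $\chi_0\in X$ by $\chi_0(b)=j$ and $\chi_0(c)=1$. The group
\[\tilde\Gamma_0=\{\alpha\in\Aut(F_3)\mid \chi_0\circ\alpha=\chi_0\}\]
has finite index in $\Aut(F_3)$. It acts on $H^1(F_3,\chi_0)$ by
$\tilde\rho(\alpha)[f]=[f\circ\alpha^{-1}]$, which defines a homomorphism
$\tilde\rho:\tilde\Gamma_0\to\GL(2,\HH)$. Let $\Gamma_0$ be the image of
$\tilde\Gamma_0$ in $\Out(F_3)$.

Write $\SL(2,\HH)$ for the subgroup of $\GL(2,\HH)$ which preserves the Lebesgue
measure on $\HH^2=\RR^8$. We identify the set of lines in $\HH^2$ with
$\HH\cup\{\infty\}=\partial\Hyp$, where $z\in\HH$ corresponds to the line
through the column with entries $z,1$. It is classical that the action on lines
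identifies the Lie group $\SL(2,\HH)/\{\pm1\}$ with the group of orientation
preserving M\"obius transformations, that is, with ${\rm Isom}^+(\Hyp)$; see
\cite{Wi93}.

\begin{lemma}\label{discrete}
The homomorphism $\tilde\rho$ takes values in $\SL(2,\HH)$. It induces a
homomorphism $\rho:\Gamma_0\to{\rm Isom}^+(\Hyp)$ with discrete image.
\end{lemma}

\begin{proof}
Let $L=\ZZ+\ZZ i+\ZZ j+\ZZ k$. The classes of the cocycles with values in $L$
form a subgroup $V$ of $H^1(F_3,\chi_0)$ which is invariant under
$\tilde\Gamma_0$. Such a cocycle $f$ is normalized by subtracting the coboundary
defined by $q=(i-1)^{-1}f(a)\in\frac12L$. Hence
$L^2\subset V\subset\frac12L^2$ in the coordinates (\ref{coord}), and $V$ is a
lattice in $\RR^8$. It follows that $\tilde\rho(\tilde\Gamma_0)$ is a discrete
subgroup of $\SL(2,\HH)$, and so is its image in $\SL(2,\HH)/\{\pm1\}$.

Conjugation by $g\in F_3$ belongs to $\tilde\Gamma_0$ only if $\chi_0(g)$ is
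central in $Q$, that is, if $\chi_0(g)=\pm1$. In this case every cocycle $f$
satisfies
\[f(gxg^{-1})=\chi_0(g)f(x)-(\chi_0(x)-1)f(g).\]
The last term is a coboundary. Thus the inner automorphisms in $\tilde\Gamma_0$
act as $\pm1$, and $\rho$ is well defined.
\end{proof}

The next proposition is the reason for working with the group $Q$.

\begin{proposition}\label{elementary}
Let $A<F_3$ be a free factor of rank two, and let $S<\Gamma_0$ be the stabilizer
of its conjugacy class. Then $\rho(S)$ is virtually abelian.
\end{proposition}

\begin{proof}
Write $F_3=A*\langle x\rangle$. If $\chi_0$ were trivial on $A$, then $Q$ would
be generated by $\chi_0(x)$. As $Q$ is not cyclic, formula (\ref{dim}) applies
and shows that $H^1(A,\chi_0|_A)$ has dimension one. Every cocycle on $A$
extends to $F_3$. So the restriction map
\[H^1(F_3,\chi_0)\to H^1(A,\chi_0|_A)\]
is surjective, and its kernel is a line $\ell(A)\subset\HH^2$.

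A class $[f]$ lies in $\ell(A)$ if and only if $A$ has a fixed point for the
affine action of $F_3$ defined by $f$. Therefore $\ell(A)$ only depends on the
conjugacy class of $A$, and $\tilde\rho(\alpha)\ell(A)=\ell(\alpha(A))$ for all
$\alpha\in\tilde\Gamma_0$. We conclude that $\rho(S)$ fixes the point
$\ell(A)\in\partial\Hyp$. It is discrete by Lemma \ref{discrete}, and a discrete
group of isometries of real hyperbolic space which fixes a boundary point is
virtually abelian \cite[Section 5.5]{Ra06}.
\end{proof}

\begin{example}\label{double}
Replace $\HH$ by $\RR$, and replace $\chi_0$ by the homomorphism to $\{\pm1\}$
which maps $a,b$ to $1$ and $c$ to $-1$. Up to duality this gives the
representation behind Theorem \ref{gl}. Every cohomology class now contains a
unique cocycle with $f(c)=0$, and restriction to $A=\langle a,b\rangle$
identifies the cohomology with ${\rm Hom}(A,\RR)$. So $\Aut(A)$ acts through all
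of $\GL(2,\ZZ)$, and the analog of Proposition \ref{elementary} fails.
\end{example}

\section{A lattice in dimension five}\label{sec:lattice}

We next determine $\rho(\Gamma_0)$ up to commensurability. For $q\in Q$ put
\[T(q)=\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad
D(q)=\begin{pmatrix}q&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
Let $E<\SL(2,\HH)$ be the group generated by $J$ and the matrices $T(q)$. Let
$\tilde\Gamma_a<\tilde\Gamma_0$ be the subgroup of the automorphisms which fix
$a$.

\begin{lemma}\label{generation}
The group $E\cap\tilde\rho(\tilde\Gamma_a)$ has finite index in $E$.
\end{lemma}

\begin{proof}
Let $\chi\in X$ and let $\alpha\in\Aut(F_3)$ fix $a$. Then $\chi\alpha\in X$. If
$f$ is a normalized cocycle for $\chi$, then $f\circ\alpha$ is a normalized
cocycle for $\chi\alpha$. Let $M(\alpha,\chi)$ be the matrix of the map
$f\mapsto f\circ\alpha$ in the coordinates (\ref{coord}). We have
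\begin{equation}\label{chain}
M(\alpha\beta,\chi)=M(\beta,\chi\alpha)\,M(\alpha,\chi),
\end{equation}
and $M(\alpha,\chi_0)=\tilde\rho(\alpha^{-1})$ for $\alpha\in\tilde\Gamma_a$.

For automorphisms $\alpha$ which fix both $a$ and $c$, the cocycle identity and
$f(a)=0$ give the following table.
\[
\begin{array}{c|l|l|l}
 &\alpha(b)&f(\alpha(b))&M(\alpha,\chi)\\ \hline
{\rm (i)}&ba&f(b)&{\rm Id}\\
{\rm (ii)}&ab&if(b)&D(i)\\
{\rm (iii)}&b^{-1}&-\chi(b)^{-1}f(b)&D(-\chi(b)^{-1})\\
{\rm (iv)}&cbc^{-1},\ \text{if }\chi(b)=1&\chi(c)f(b)&D(\chi(c))\\
{\rm (v)}&cb&\chi(c)f(b)+f(c)&T(1)D(\chi(c))
\end{array}
\]

We claim that for all $\chi\in X$ and $q\in Q$ there is an automorphism $\alpha$
fixing $a$ and $c$ with $M(\alpha,\chi)=D(q)$. By (\ref{chain}), composition
with (ii) multiplies the matrix from the left by $D(i)$, whatever $\chi$ is. As
$\langle i\rangle$ has index two in $Q$, it is enough to obtain for each $\chi$
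a single $q\notin\langle i\rangle$. If $\chi(b)\notin\langle i\rangle$, then
(iii) does this. If $\chi(b)\in\langle i\rangle$, then
$\chi(c)\notin\langle i\rangle$ because $\chi$ is surjective. In this case a
power of (i) changes the value of $\chi$ at $b$ to $1$ and contributes the
identity matrix. Following it by (iv) gives $D(\chi(c))$. The claim is proved.

Call a matrix $g$ \emph{realizable} if for every $\chi\in X$ there is an
automorphism $\alpha$ fixing $a$ with $M(\alpha,\chi)=g$. By (\ref{chain}),
products of realizable matrices are realizable. The exchange of $b$ and $c$
shows that $J$ is realizable. To realize $T(q)$ at $\chi$, apply the claim for
$\chi(c)^{-1}q^{-1}$, then (v), and then the claim for $q$. None of these steps
changes the value $\chi(c)$, and the resulting matrix is
\[D(q)\cdot T(1)D(\chi(c))\cdot D(\chi(c)^{-1}q^{-1})=T(q).\]
Since $J^{-1}=J$ and $T(q)^{-1}=T(-q)$, every element of $E$ is realizable.

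For each $g\in E$ choose $\alpha_g$ fixing $a$ with $M(\alpha_g,\chi_0)=g$.
Suppose that $\chi_0\alpha_g=\chi_0\alpha_h$. Then
$\alpha_g\alpha_h^{-1}\in\tilde\Gamma_a$, and (\ref{chain}) yields
\[M(\alpha_g\alpha_h^{-1},\chi_0)
=M(\alpha_h^{-1},\chi_0\alpha_h)\,M(\alpha_g,\chi_0)=h^{-1}g.\]
So $g$ and $h$ lie in the same coset of $E\cap\tilde\rho(\tilde\Gamma_a)$. The
index of this subgroup is therefore at most the cardinality of $X$.
\end{proof}

The relation between modular groups over the quaternions and Coxeter groups is
well known, see \cite{JW99}. We work out what we need of it. Write a quaternion
as $z=x_1+x_2i+x_3j+x_4k$, and use the upper half space model
$\Hyp=\{(z,\tau)\mid z\in\HH,\ \tau>0\}$. Consider the polyhedron
\[\Pi=\{(z,\tau)\in\Hyp\mid 0\leq x_\nu\leq\tfrac12\ \ (1\leq\nu\leq4),\quad
|z|^2+\tau^2\geq1\}.\]
Let $r_\nu$ and $t_\nu$ be the reflections in the hyperplanes $x_\nu=0$ and
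$x_\nu=\frac12$, and let $s$ be the reflection in the unit hemisphere. Let $W$
be the group generated by these nine reflections.

The hemisphere meets the wall $x_\nu=0$ at the angle $\pi/2$ and the wall
$x_\nu=\frac12$ at the angle $\pi/3$. Two vertical walls are orthogonal if their
indices differ, and they are disjoint otherwise. By Poincar\'e's theorem for
reflection groups \cite[Section 7.1]{Ra06}, the group $W$ is discrete with
fundamental domain $\Pi$, and it has the defining relations
\begin{equation}\label{relations}
\begin{gathered}
s^2=r_\nu^2=t_\nu^2=(sr_\nu)^2=(st_\nu)^3=1,\\
[r_\mu,r_\nu]=[r_\mu,t_\nu]=[t_\mu,t_\nu]=1\qquad(\mu\neq\nu).
\end{gathered}
\end{equation}

\begin{lemma}\label{coxeter}
The group $W$ has finite covolume. It contains the image $\bar E$ of $E$ in
${\rm Isom}^+(\Hyp)$ as a subgroup of finite index.
\end{lemma}

\begin{proof}
Integration of the volume form $\tau^{-5}dx\,d\tau$ over $\tau$ gives
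\[{\rm vol}(\Pi)=\frac14\int_{[0,1/2]^4}\frac{dx}{(1-|x|^2)^2}.\]
With $u_\nu=\frac12-x_\nu$ we have
$1-|x|^2=\sum_\nu u_\nu(\frac12+x_\nu)\geq\frac12|u|$. As $|u|^{-2}$ is locally
integrable on $\RR^4$, the volume is finite.

On the boundary, $T(q)$ acts as $z\mapsto z+q$ and $J$ acts as
$z\mapsto z^{-1}=\bar z/|z|^2$. So $\bar E$ is generated by the four
translations $t_\nu r_\nu$ and by $sr_2r_3r_4$, and it is contained in $W$. The
group $R=\langle r_1,\dots,r_4\rangle$ has order $16$. Its elements commute with
$sr_2r_3r_4$, and they conjugate each of the four translations to itself or to
its inverse. Hence $R$ normalizes $\bar E$. The group $\bar ER$ contains all
nine generators of $W$, and so $\bar E$ has index at most $16$.
\end{proof}

\begin{proposition}\label{commensurable}
The group $\Delta=\rho(\Gamma_0)\cap W$ has finite index in both $W$ and
$\rho(\Gamma_0)$.
\end{proposition}

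\begin{proof}
By Lemmas \ref{generation} and \ref{coxeter}, $\Delta$ has finite index in $W$
and hence finite covolume. The group $\rho(\Gamma_0)$ is discrete by Lemma
\ref{discrete}. Its covolume is therefore positive, and the index of $\Delta$ in
$\rho(\Gamma_0)$ is the ratio of the two covolumes.
\end{proof}

\section{Free quotients}\label{sec:free}

We now pass from the lattice to a free group. Largeness of $W$ is a special case
of a theorem of Margulis and Vinberg \cite{MV00}, but here it can be read off
from the presentation.

\begin{lemma}\label{virtuallyfree}
There is a homomorphism $\kappa$ of $W$ onto a group $K$ which contains a free
group $\Phi_0$ of rank three as a subgroup of finite index.
\end{lemma}

\begin{proof}
Let $Y$ be the free product of four groups of order two, with generators
$y_0,y_1,y_2,y_3$. The words of even length form a subgroup $\Phi_0$ of index
two, which is free with basis $y_0y_1,y_0y_2,y_0y_3$. Let $K=Y\rtimes S_4$,
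where the symmetric group $S_4$ of $\{0,1,2,3\}$ permutes the generators. Put
\[\kappa(s)=(1\,2),\qquad \kappa(t_1)=(0\,1),\qquad \kappa(r_1)=y_0,\]
and put $\kappa(t_\nu)=(2\,3)$ and $\kappa(r_\nu)=1$ for $\nu=2,3,4$.

The transpositions $(0\,1)$ and $(2\,3)$ commute, and the product of either of
them with $(1\,2)$ has order three. The involution $y_0$ commutes with $(1\,2)$
and $(2\,3)$. Thus all relations (\ref{relations}) are respected. The image
contains $S_4$ and $y_0$, so it equals $K$.
\end{proof}

A large group remains large after killing suitable powers of finitely many
elements. This is due to Lackenby \cite{La07}. We need the following form of it
for free groups, with the proof of Olshanskii and Osin \cite{OO08}. It rests on
the theorem of Baumslag and Pride \cite{BP78} that a group is large if it has a
finite presentation with at least two more generators than relators.

\begin{lemma}\label{kill}
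Let $\Phi$ be a free group of finite rank at least two, and let $C_1,\dots,C_m$
be cyclic subgroups of $\Phi$. Then there are a subgroup $\Phi'<\Phi$ of finite
index and a homomorphism of $\Phi'$ onto a free group of rank two which is
trivial on $\Phi'\cap gC_lg^{-1}$ for all $g\in\Phi$ and all $l$.
\end{lemma}

\begin{proof}
We may assume that $m\geq1$ and that $C_l=\langle w_l\rangle$ with $w_l\neq1$.
Since $\Phi$ is residually finite, it has a normal subgroup $P$ of finite index
$d$ such that the order $e_l$ of $w_l$ in $\Phi/P$ is at least $2m$ for all $l$.
In particular $d\geq2$. By Schreier's formula, $P$ is free of rank at least
$d+1$.

The group $P\cap gC_lg^{-1}$ is generated by $gw_l^{e_l}g^{-1}$. Up to conjugacy
in $P$, this element only depends on the coset $gPC_l$, and there are $d/e_l$
such cosets. So the quotient $\bar P$ of $P$ by all the groups
$P\cap gC_lg^{-1}$ has a finite presentation with at least $d+1$ generators and
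at most $\sum_ld/e_l\leq d/2$ relators. The difference is at least $d/2+1\geq2$,
and hence a finite index subgroup of $\bar P$ maps onto a free group of rank
two. Let $\Phi'$ be its preimage in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By Proposition \ref{commensurable} and Lemma \ref{virtuallyfree}, the group
$\Delta_1=\Delta\cap\kappa^{-1}(\Phi_0)$ has finite index in $W$ and in
$\rho(\Gamma_0)$. Therefore $\Gamma_1=\rho^{-1}(\Delta_1)$ has finite index in
$\Out(F_3)$, and $\Phi=\kappa(\Delta_1)$ has finite index in $\Phi_0$. We obtain
a surjective homomorphism
\[\pi=\kappa\circ\rho:\Gamma_1\to\Phi\]
onto a non-abelian free group of finite rank.

The group $\Out(F_3)$ acts transitively on the conjugacy classes of free factors
of rank two, so $\Gamma_1$ has finitely many orbits on this set. Let
$S_1,\dots,S_m<\Gamma_1$ be the stabilizers of representatives of these orbits.
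By Proposition \ref{elementary}, each group $C_l=\pi(S_l)$ is virtually abelian.
Being a subgroup of a free group, it is cyclic.

Apply Lemma \ref{kill} to $C_1,\dots,C_m$ and put $\Gamma_2=\pi^{-1}(\Phi')$.
Composition with $\pi$ gives a homomorphism $\theta_2$ of $\Gamma_2$ onto a free
group of rank two. If $\gamma\in\Gamma_2$ preserves the conjugacy class of a
free factor of rank two, then $\gamma$ is conjugate in $\Gamma_1$ into some
$S_l$. Then $\pi(\gamma)\in\Phi'$ is conjugate in $\Phi$ into $C_l$, and so
$\theta_2(\gamma)=1$.

Let $\Gamma$ be the intersection of the conjugates of $\Gamma_2$ in $\Out(F_3)$.
The group $\theta_2(\Gamma)$ has finite index in a free group of rank two, and
hence it maps onto a free group of rank two. Let $\theta$ be the composition of
$\theta_2|_\Gamma$ with such a map.

Now let $\gamma\in\Gamma$ fix a free splitting. Some power $\gamma^p$ with
$p\geq1$ preserves each orbit of edges. It then fixes the one-edge splitting
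obtained by collapsing all orbits but one. A one-edge free splitting of $F_3$ is
either a free product of groups of ranks one and two, or an HNN extension of a
group of rank two over the trivial group. In both cases there is exactly one
conjugacy class of vertex stabilizers of rank two, and these stabilizers are
free factors. Thus $\theta(\gamma)^p=1$. As free groups are torsion free,
$\theta(\gamma)=1$.
\end{proof}

Let $\Gamma^{\rm ell}$ be the subgroup generated by the elements of $\Gamma$
which fix a free splitting. It is contained in the kernel of $\theta$, and it is
normal in $\Out(F_3)$ because $\Gamma$ is. The standard copy of $\Aut(F_2)$ in
$\Out(F_3)$ fixes the splitting $\langle a,b\rangle*\langle c\rangle$. Hence
\[H=\Aut(F_2)\cap\Gamma\]
is a subgroup of finite index in $\Aut(F_2)$ which is contained in
$\Gamma^{\rm ell}$.

\begin{proof}[Proof of Theorem \ref{main}]
Compose $\theta$ with a surjection onto $\ZZ$ to obtain $h:\Gamma\to\ZZ$. Let
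$\psi$ be the integral representation of $\Out(F_3)$ induced from the
representation
\[\gamma\mapsto\begin{pmatrix}1&h(\gamma)\\0&1\end{pmatrix}\]
of $\Gamma$. If $g_1,\dots,g_d$ are coset representatives for $\Gamma$, then for
$\gamma\in\Gamma$ the matrix $\psi(\gamma)$ is block diagonal. Its blocks are of
the above form, with upper right entries $h(g_l^{-1}\gamma g_l)$. So
$\psi(\Gamma)$ is an infinite abelian group. All of these entries vanish for
$\gamma\in\Gamma^{\rm ell}$. In particular $\psi(H)$ is trivial, and
$\psi(\Aut(F_2))$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $\Gamma/\Gamma^{\rm ell}$ maps onto a free group of rank two, and it
has finite index in $G=\Out(F_3)/\Gamma^{\rm ell}$. So $G$ is large. The quotient
of $\Out(F_3)$ by the normal closure of $H$ maps onto $G$ and is large as well.
By a result of P.~M.~Neumann \cite{Ne73}, every countable group embeds into a
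quotient of any given large group. This shows (1).

Armstrong's theorem \cite{Ar65} states that if a group acts simplicially on a
simply connected complex, then the fundamental group of the orbit space is the
quotient of the group by the subgroup generated by the elements with a fixed
point. An element of $\Gamma$ fixes a point of $\FS_3$ if and only if it
preserves a simplex, that is, if it fixes a free splitting. Since $\FS_3$ is
contractible, we have $\pi_1(\FS_3/\Gamma)=\Gamma/\Gamma^{\rm ell}$, and (2)
follows.
\end{proof}

\begin{example}\label{rankone}
The homomorphism $\theta$ is not trivial on all reducible elements of $\Gamma$.
By Lemmas \ref{generation} and \ref{coxeter} and Proposition
\ref{commensurable}, the automorphisms which fix $a$ already map onto a subgroup
of finite index in $\rho(\Gamma_0)$. As $\theta$ factors through $\rho$, the
stabilizer in $\Gamma$ of the conjugacy class of $a$ is mapped onto a subgroup
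of finite index in $\theta(\Gamma)$.
\end{example}

\section{Bounded orbits and higher rank}\label{sec:bounded}

The representation in Theorem \ref{main} has finite image on many subgroups
besides $\Aut(F_2)$. In this last section we show that any counterexample which
factors through $\Out(F_n)$ behaves in this way. Distances in $\FS_n$ are
measured in the one-skeleton.

\begin{proposition}\label{bounded}
Let $n\geq3$ and let $\psi:\Out(F_n)\to G$ be a homomorphism. The following are
equivalent.
\begin{enumerate}
\item The group $\psi(\Aut(F_{n-1}))$ is finite.
\item Every subgroup of $\Out(F_n)$ with bounded orbits in $\FS_n$ has finite
image under $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\Aut(F_{n-1})$ fixes a vertex of $\FS_n$, (2) implies (1). Assume (1). We
first show that the stabilizer of every vertex has finite image.

The stabilizer of a splitting $F_n=B*C$ contains the image of
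$\Aut(B)\times\Aut(C)$ with index at most two. Each of the two factors is
conjugate into $\Aut(F_{n-1})$, so this stabilizer has finite image.

Any other vertex lies in the orbit of the HNN extension with vertex group
$A=\langle a_1,\dots,a_{n-1}\rangle$ and stable letter $a_n$. An element of its
stabilizer is represented by an automorphism which preserves $A$ and maps $a_n$
to $ua_n^{\pm1}v$ with $u,v\in A$. For $w\in A$ let $R_w$ be the automorphism
which is the identity on $A$ and maps $a_n$ to $a_nw$. The map
$w\mapsto\psi(R_w)$ is a homomorphism of $A$ onto a subgroup $U<G$. Inversion of
$a_n$ conjugates right multiplications to left multiplications, so it suffices
to show that $U$ is finite.

We have $\alpha R_w\alpha^{-1}=R_{\alpha(w)}$ for $\alpha\in\Aut(A)$. Thus the
action of $\Aut(A)$ on $A$ descends to $U$, where it factors through the finite
group $\psi(\Aut(A))$. In particular $U$ has only finitely many inner
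automorphisms, and by Schur's theorem its commutator subgroup is finite. The
abelianization of $U$ is a quotient of $\ZZ^{n-1}$ by a $\GL(n-1,\ZZ)$-invariant
subgroup, hence by $p\ZZ^{n-1}$ for some $p\geq0$. The action of $\GL(n-1,\ZZ)$
on it factors through a finite group. Since $n-1\geq2$, this forces $p\neq0$,
and $U$ is finite.

Now let $\Lambda$ be the kernel of $\psi$, and let $\mathcal G$ be the quotient
of the one-skeleton of $\FS_n$ by $\Lambda$. There are finitely many
$\Out(F_n)$-orbits of edges in $\FS_n$. So the stabilizer of a vertex has
finitely many orbits on the edges at this vertex, and the same holds for its
finite index subgroup of elements in $\Lambda$. Therefore $\mathcal G$ is
locally finite. The group $\psi(\Out(F_n))$ acts on $\mathcal G$. Its vertex
stabilizers are the images of the vertex stabilizers of $\FS_n$, and they are
finite. A subgroup with bounded orbits in $\FS_n$ has a finite orbit of vertices
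in $\mathcal G$, and hence its image is finite.
\end{proof}

Handel and Mosher \cite{HM19} proved that an element of $\Out(F_n)$ has bounded
orbits in $\FS_n$ unless it has a filling attracting lamination. So the
representation in Theorem \ref{main} maps every element without such a
lamination to a matrix of finite order. This includes all polynomially growing
elements.

We close by noting that a positive answer to the question in some rank $n\geq4$
would imply a finiteness theorem of Burnside type.

\begin{proposition}\label{burnside}
Let $n\geq4$, and suppose that every homomorphism from $\Aut(F_n)$ which has
finite image on $\Aut(F_{n-1})$ has finite image. Let $B$ be a group with $n$
generators in which the subgroups generated by $n-1$ elements are finite of
bounded order. Then $B$ is finite.
\end{proposition}

\begin{proof}
Let $m$ bound the orders of these subgroups. Let $U$ be the quotient of $F_n$ by
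the intersection of the kernels of all homomorphisms $F_n\to B$. Then $U$ maps
onto $B$, its exponent divides $m!$, and $\Aut(F_n)$ acts on it. The image of
$F_{n-1}$ in $U$ is finite, because $F_{n-1}$ has only finitely many subgroups
of index at most $m$. So $\Aut(F_{n-1})$ has finite image in $\Aut(U)$, and by
assumption the same holds for $\Aut(F_n)$. In particular, the center of $U$ has
finite index. It is then a finitely generated abelian group of finite exponent.
Hence $U$ is finite, and so is $B$.
\end{proof}

\begin{thebibliography}{KNO19}

\bibitem[AS11]{AS11} J.~Aramayona and J.~Souto,
\emph{Automorphisms of the graph of free splittings},
Michigan Math. J. 60 (2011), 483--493.

\bibitem[Ar65]{Ar65} M.~A.~Armstrong,
\emph{On the fundamental group of an orbit space},
Proc. Cambridge Philos. Soc. 61 (1965), 639--646.

\bibitem[BP78]{BP78} B.~Baumslag and S.~J.~Pride,
\emph{Groups with two more generators than relators},
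J. London Math. Soc. (2) 17 (1978), 425--426.

\bibitem[Br11]{Br11} M.~R.~Bridson,
\emph{The rhombic dodecahedron and semisimple actions of $\Aut(F_n)$ on
${\rm CAT}(0)$ spaces}, Fund. Math. 214 (2011), 13--25; arXiv:1102.5664.

\bibitem[BV03]{BV03} M.~R.~Bridson and K.~Vogtmann,
\emph{Homomorphisms from automorphism groups of free groups},
Bull. London Math. Soc. 35 (2003), 785--792.

\bibitem[BV06]{BV06} M.~R.~Bridson and K.~Vogtmann,
\emph{Automorphism groups of free groups, surface groups and free abelian
groups}, in: Problems on mapping class groups and related topics, Proc. Sympos.
Pure Math. 74, Amer. Math. Soc. (2006), 301--316; arXiv:math/0507612.

\bibitem[GL09]{GL09} F.~Grunewald and A.~Lubotzky,
\emph{Linear representations of the automorphism group of a free group},
Geom. Funct. Anal. 18 (2009), 1564--1608; arXiv:math/0606182.

\bibitem[HM19]{HM19} M.~Handel and L.~Mosher,
\emph{The free splitting complex of a free group, II: Loxodromic outer
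automorphisms}, Trans. Amer. Math. Soc. 372 (2019), 4053--4105.

\bibitem[Ha95]{Ha95} A.~Hatcher,
\emph{Homological stability for automorphism groups of free groups},
Comment. Math. Helv. 70 (1995), 39--62.

\bibitem[JW99]{JW99} N.~W.~Johnson and A.~I.~Weiss,
\emph{Quaternionic modular groups},
Linear Algebra Appl. 295 (1999), 159--189.

\bibitem[KKN21]{KKN21} M.~Kaluba, D.~Kielak and P.~W.~Nowak,
\emph{On property (T) for $\Aut(F_n)$ and $\SL_n(\ZZ)$},
Ann. of Math. (2) 193 (2021), 539--562.

\bibitem[KNO19]{KNO19} M.~Kaluba, P.~W.~Nowak and N.~Ozawa,
\emph{$\Aut(\mathbb F_5)$ has property (T)},
Math. Ann. 375 (2019), 1169--1191.

\bibitem[La07]{La07} M.~Lackenby,
\emph{Adding high powered relations to large groups},
Math. Res. Lett. 14 (2007), 983--993.

\bibitem[MP19]{MP19} J.~Malestein and A.~Putman,
\emph{Simple closed curves, finite covers of surfaces, and power subgroups of
$\Out(F_n)$}, Duke Math. J. 168 (2019), 2701--2726.

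\bibitem[MV00]{MV00} G.~A.~Margulis and E.~B.~Vinberg,
\emph{Some linear groups virtually having a free quotient},
J. Lie Theory 10 (2000), 171--180.

\bibitem[Mc89]{Mc89} J.~McCool,
\emph{A faithful polynomial representation of ${\rm Out}\,F_3$},
Math. Proc. Cambridge Philos. Soc. 106 (1989), 207--213.

\bibitem[Me65]{Me65} J.~Mennicke,
\emph{Finite factor groups of the unimodular group},
Ann. of Math. (2) 81 (1965), 31--37.

\bibitem[Ne73]{Ne73} P.~M.~Neumann,
\emph{The SQ-universality of some finitely presented groups},
J. Austral. Math. Soc. 16 (1973), 1--6.

\bibitem[Ni20]{Ni20} M.~Nitsche,
\emph{Computer proofs for property (T), and SDP duality}, arXiv:2009.05134.

\bibitem[OO08]{OO08} A.~Yu.~Olshanskii and D.~V.~Osin,
\emph{Large groups and their periodic quotients},
Proc. Amer. Math. Soc. 136 (2008), 753--759.

\bibitem[Ra06]{Ra06} J.~G.~Ratcliffe,
\emph{Foundations of hyperbolic manifolds}, second edition,
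Graduate Texts in Math. 149, Springer (2006).

\bibitem[Wi93]{Wi93} J.~B.~Wilker,
\emph{The quaternion formalism for M\"obius groups in four or fewer dimensions},
Linear Algebra Appl. 190 (1993), 99--136.

\end{thebibliography}

\end{document}
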